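\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\tW}{\widetilde{\mathcal W}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hspace*{\fill}{\bf Q.E.D.}\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

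\begin{document}

\title{Thompson's conjecture for symmetric spaces, cones and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evens and Lu proved Thompson's conjecture for real reductive groups in the form of an
equivariant diffeomorphism. We obtain an analytic version of their theorem from an explicit
differential equation. It holds for all finite-dimensional exponential symmetric spaces, all
Ol'shanskii semigroups, and all Cartan--Hadamard symmetric Banach spaces, including the positive
cone of any $C^*$-algebra. In positive curvature it holds up to an optimal bound on the
perimeter. We also determine the graphs that can replace polygons in the conjecture.
\end{abstract}

\section{Introduction}

The logarithms of the singular values of a matrix product obey the same constraints as the
eigenvalues of a sum of Hermitian matrices. Thompson conjectured this and Klyachko \cite{Kl}
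proved it. Alekseev, Meinrenken, and Woodward \cite{AMW} extended the result to quasi-split real
groups, and Kapovich, Leeb, and Millson \cite{KLM} to all real semi-simple groups. Evens and Lu
\cite{EL} proved more: a $K$--equivariant diffeomorphism matches polygons in the Riemannian
symmetric space $G/K$ with polygons in its tangent space and preserves all side lengths.

In these works $K$ is compact and $G/K$ has non-positive curvature. The results that we know
outside this setting are partial. Foth and Lamb \cite{FL} verified an analogue of the conjecture
for $K=SU(1,1)$. Bercovici, Collins, Dykema, and Li \cite{BCDL} described the singular numbers
of products in finite von Neumann algebras. Thompson's formula for unitary matrices \cite{T} was
extended by Antezana, Larotonda, and Varela \cite{ALV} to compact operators, up to a limit or a
dilation, and to embeddable II$_1$ factors, up to a limit. For an arbitrary finite-dimensional
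symmetric space, Rouvi\`ere \cite{Ro1} \cite{Ro2} constructed the required diffeomorphism for
triangles near the origin.

In this paper we remove the compactness of $K$, the reductivity of $G$, and the finiteness of the
dimension, in the three settings of Theorem \ref{thm_main}. The first consists of all
finite-dimensional symmetric spaces whose exponential map is a diffeomorphism, which is the
largest finite-dimensional class in which the theorem of \cite{EL} can be stated. The second
consists of all invariant convex cones with real spectrum. The third consists of Finsler
symmetric spaces of any dimension, with polygons of perimeter less than twice an admissible
radius. A consequence is the exact formula
\[
e^{x/2}e^{y}e^{x/2}=e^{UxU^*+VyV^*}
\]
for all self-adjoint $x,y$ in an arbitrary unital $C^*$-algebra, with unitaries $U,V$ in that
algebra. For matrices this formula was conjectured in \cite{ST} and follows from \cite{Kl}.
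Theorem \ref{thm_graph} then says how many distances can be preserved at once. In the setting of
\cite{EL}, with $G/K$ not flat, a graph can take the place of the polygon if and only if it has
no tetrahedral minor.

We deform the curved problem to the flat one by scaling. This idea, and the form of the
differential equation (\ref{eq_flow}), are due to Kashiwara and Vergne \cite{KV} and, for
symmetric spaces, to Rouvi\`ere. See \cite{Du} and \cite{AM} for related deformations. We claim
nothing new in the local theory, or in cases such as nilpotent $G$ where that theory is
automatically global. Our main step is a closed formula for the coefficients of the equation,
which remains valid as long as no conjugate point is met, together with a proof that the
solutions do not escape. No Poisson geometry is used.

The results and their corollaries are stated in Section \ref{sec_conj}. The differential
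equation is set up in Section \ref{sec_triangles} and integrated in Section \ref{sec_proof}.
Section \ref{sec_app}, the Appendix, supplies a compactness property of cones.

\section{Thompson's conjecture for symmetric spaces}
\label{sec_conj}

Let $G$ be a real Banach--Lie group with an involutive automorphism $\sigma$, and let $K$ be an
open subgroup of $G^\sigma$. Let $\fg=\fk+\fp$ be the decomposition into the $\pm1$ eigenspaces
of $\sigma$, and let $X=G/K$, with base point $\ast=eK$. We write $k\cdot x=\Ad_kx$ for $k\in K$,
and $\Exp x=e^x\ast$ for $x\in\fp$. With $T_\ast X$ identified with $\fp$, one has
\begin{equation}
\label{eq_dexp}
(d\Exp)_x=(e^x)_*\circ S(x),\qquad S(x)=\frac{\sinh\ad x}{\ad x}.
\end{equation}
Analytic will mean real analytic. A map on a set that is not open is analytic if it is locally
the restriction of an analytic map.

\begin{dfn}
{\rm Let $D,D'\subset\fp^l$ be $K$--invariant. A {\it Thompson map} is an analytic bijection
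$\Phi:D\to D'$, $(x_j)\mapsto(x'_j)$, with analytic inverse, such that
\begin{equation}
\label{eq_thompson}
e^{x_1'}e^{x_2'}\cdots e^{x_l'}\ast=\Exp(x_1+x_2+\cdots+x_l)
\end{equation}
and $x'_j=a_j(x)\cdot x_j$ for analytic maps $a_j:D\to K$ satisfying
$a_j(k\cdot x)=ka_j(x)k^{-1}$. In particular, $\Phi$ is $K$--equivariant.}
\end{dfn}

\begin{dfn}
{\rm Suppose that the topology of $\fp$ is given by a $K$--invariant norm, and let $d$ be the
resulting $G$--invariant length metric on $X$. We call $R\in(0,\infty]$ an {\it admissible
radius} if

1) $\Exp$ is a diffeomorphism from $\{\|x\|<R\}$ onto $\{p:d(\ast,p)<R\}$, and
$d(\ast,\Exp x)=\|x\|$ for $\|x\|<R$;

2) for every $r<R$, the norm of $S(x)^{-1}$ on $\fp$ is bounded for $\|x\|\le r$.}
\end{dfn}

The injectivity radius of a finite-dimensional Riemannian symmetric space is admissible. If
$\Exp$ is a diffeomorphism and $\|S(x)^{-1}\|\le1$ for all $x$, then $R=\infty$ is admissible,
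because $\Exp^{-1}$ does not increase lengths. This covers the Cartan--Hadamard symmetric Banach
spaces of Neeb \cite{Ne}.

\begin{thm}
\label{thm_main}
For every $l\ge1$, there is a Thompson map $\Phi:D\to D'$ in each of the following cases.

{\rm (A)} $\dim G<\infty$, the map $\Exp:\fp\to X$ is a diffeomorphism, and $D=D'=\fp^l$.

{\rm (B)} $\dim G<\infty$, and $D=D'=C^l$, where $C\subset\fp$ is a closed convex
$K$--invariant cone such that $\ad x$ has real spectrum for all $x\in C$.

{\rm (C)} $R$ is an admissible radius, and
\begin{align*}
D&=\textstyle\{x:\ \sum_j\|x_j\|+\|\sum_jx_j\|<2R\},\\
D'&=\textstyle\{x:\ \max_j\|x_j\|<R,\ \ \sum_j\|x_j\|+d(\ast,e^{x_1}\cdots e^{x_l}\ast)<2R\}.
\end{align*}
\end{thm}

\begin{cor}[Thompson's conjecture]
\label{cor_thompson}
Let $\lambda_1,\dots,\lambda_l\in\fp$ and $O=\prod_jK\cdot\lambda_j$.

1) In case {\rm (A)}, in case {\rm (B)} with all $\lambda_j\in C$, and in case {\rm (C)} with
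$R=\infty$,
\[
Ke^{\lambda_1}Ke^{\lambda_2}\cdots Ke^{\lambda_l}K=\exp(K\cdot\lambda_1+\cdots+K\cdot\lambda_l)\,K.
\]

2) In case {\rm (A)}, and in case {\rm (C)} with $\max_j\|\lambda_j\|<R$ and
$\sum_j\|\lambda_j\|<2R$, the spaces $\{x\in O:\sum_jx_j=0\}/K$ and
$\{x\in O:e^{x_1}\cdots e^{x_l}\in K\}/K$ are homeomorphic.
\end{cor}

\pf The map $\Phi$ restricts to an equivariant homeomorphism $D\cap O\to D'\cap O$. The left side
in 1) is the union of the cosets $e^{x_1}\cdots e^{x_l}K$ with $x\in O$. Both statements now
follow from (\ref{eq_thompson}), where for 2) we note that $\|\sum_jx_j\|<R$ on $D$ in case (C).
\qed

When $K$ is a Hermitian real form of a complex group $G$, part 1) identifies the multiplicative
problem in an Ol'shanskii semigroup with the additive problem studied in \cite{EF} and \cite{Pa}.
The case $K=SU(1,1)$ is that of \cite{FL}.

Suppose now that $\Exp$ is a diffeomorphism. Every pair of points of $X$ has the form
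$(p,q)=(g\ast,\,g\Exp x)$, and the orbit $\delta(p,q):=K\cdot x$ depends only on the pair. We
call it the {\it length} of $(p,q)$. The length of a pair $(\xi,\eta)$ in $\fp$ is
$K\cdot(\eta-\xi)$. A graph has a {\it tetrahedral minor} if it contains four disjoint connected
subgraphs, any two of which are joined by an edge.

\begin{thm}
\label{thm_graph}
Let $\Gamma$ be a graph with vertices $0,1,\dots,l$ that contains the edge $\{0,l\}$. Set
$p_0=\ast$ and $\xi_0=0$.

1) Assume {\rm (A)}, or {\rm (C)} with $R=\infty$. If $\Gamma$ has no tetrahedral minor, there is
a $K$--equivariant analytic diffeomorphism $L:X^l\to\fp^l$, $(p_j)\mapsto(\xi_j)$, such that
\[
p_l=\Exp\xi_l,\qquad\text{and}\qquad\delta(p_i,p_j)=K\cdot(\xi_j-\xi_i)\ \text{ for every edge }\{i,j\}.
\]
The maps $L$ can be chosen for all such $X$ at once, so as to commute with every homomorphism
$G\to G'$ that intertwines the involutions and sends $K$ into $K'$.

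2) Let $X$ be a Riemannian symmetric space of non-compact type with $\dim X>0$, possibly
multiplied by a Euclidean factor. If $\Gamma$ has a tetrahedral minor, then some configuration in
$X^l$ has edge lengths that no configuration in $\fp^l$ has.
\end{thm}

\begin{rem}
{\rm Let $G=KAN$ be real reductive. The map
$(b_1,\dots,b_l)\mapsto(b_1\ast,\,b_1b_2\ast,\,\dots,\,b_1\cdots b_l\ast)$ identifies $(AN)^l$,
with the twisted diagonal action of \cite{EL}, with $X^l$. Take for $\Gamma$ the cycle
$0,1,\dots,l,0$, and pass from the $\xi_j$ to the differences $\xi_j-\xi_{j-1}$. Then 1) becomes
Theorem 2.2 of \cite{EL}. The resulting map is analytic and is compatible with all real forms and
all totally geodesic subspaces through $\ast$. For $l=1$, statement 1) forces $L=\Exp^{-1}$, so
the hypothesis on $\Exp$ in (A) is necessary.}
\end{rem}

\begin{rem}
{\rm For the tetrahedron itself and $G=GL(n,\C)$, one gets the multiple Horn problem. Its
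additive and multiplicative versions are already known to differ \cite{ABGL}. The same excluded
minor governs the realization of Euclidean linkages in the plane \cite{BC}, and gluing triangles
along edges is standard in that subject.}
\end{rem}

\begin{cor}
\label{cor_cstar}
Let $x,y$ be self-adjoint elements of a unital $C^*$-algebra $\cA$.

1) There are unitaries $U,V\in\cA$ with $e^{x/2}e^ye^{x/2}=e^{UxU^*+VyV^*}$.

2) If $\|x\|+\|y\|<\pi$, there are unitaries $U,V\in\cA$ with
$e^{ix}e^{iy}=e^{i(UxU^*+VyV^*)}$.

\noindent In both cases $U$ and $V$ can be chosen to depend analytically on $(x,y)$.
\end{cor}

\pf 1) Let $G=\cA^\times$ and $\sigma(g)=(g^*)^{-1}$, and let $K$ be the unitary group $\cU$. Then
$g\mapsto gg^*$ identifies $X$ with the positive invertible elements, and $\Exp x=e^{2x}$ is a
diffeomorphism. As is well known (see \cite{Ne}), $\|S(x)^{-1}\|\le1$, since $S(x)^{-1}$ is the
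average of the isometries $e^{it\ad x}$ against the probability density
$\frac\pi4\cosh^{-2}(\pi t/2)$. Apply $\Phi^{-1}$ to $(x/2,y/2)$.

2) Let $G=\cU\times\cU$, with $\sigma$ exchanging the factors, so that $X=\cU$. Identify a
self-adjoint $x$ with $(ix/2,-ix/2)\in\fp$. Then $\Exp x=e^{ix}$ and
$e^xe^y\ast=e^{ix/2}e^{iy}e^{ix/2}$. A path of length $r<\pi$ from $1$ to $W$ moves each unit
vector of a faithful representation through an angle at most $r$. Hence
${\rm Re}\,W\ge\cos r$, and $W=e^{iz}$ with $\|z\|\le r$. Cauchy's formula bounds the derivative
of the principal logarithm at all such $W$ in terms of $r$. So $R=\pi$ is admissible. Since
$(x,y)\in D'$, we may apply $\Phi^{-1}$ and then conjugate by $e^{ix/2}$.
\qed

\begin{rem}
{\rm The constants are optimal. On the unit sphere $R=\pi$, and no triangle has three sides of
length $2\pi/3+\epsilon$ for small $\epsilon>0$, although such a triangle exists in the plane. So
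$2R$ cannot be increased in Corollary \ref{cor_thompson}.

Corollary \ref{cor_cstar}, 2) fails for $\|x\|+\|y\|=\pi$. Let $n\mapsto\hat n$ be the Pauli
identification of $\R^3$ with the traceless Hermitian $2\times2$ matrices. Fix $m\in S^2$, and in
$\cA=C(S^2,M_2(\C))$ let $x=\frac\pi2\hat m$ and $y(n)=\frac\pi2\hat n$. Then
$e^{ix}e^{iy}=-\langle m,n\rangle-i\,\widehat{m\times n}$. If this is $e^{iz}$ with
$\|z\|\le\pi$, then for $n\ne\pm m$
\[
z(n)=-\arccos(-\langle m,n\rangle)\,\widehat{m\times n}\,/\,|m\times n|,
\]
which has no limit as $n\to m$.

We do not know whether 2) holds for all $x,y$ in a von Neumann algebra. Nor do we know whether
(A) extends to Banach spaces that have no invariant norm.}
\end{rem}

\section{Triangles and the scaling equation}
\label{sec_triangles}

Fix a $K$--invariant open neighborhood $\Omega$ of $0$ in $\fp$ which $\Exp$ maps
diffeomorphically onto an open set, and denote the inverse map by $\Log$. For $x\in\Omega$, the
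operator $S(x)$ is invertible on $\fp$ by (\ref{eq_dexp}). It is then invertible on $\fk$ as
well. Indeed, $S(x)=1+(\ad x)\,\mu(\ad x)$ for the odd entire function
$\mu(\lambda)=(\sinh\lambda-\lambda)/\lambda^2$, and therefore
\begin{equation}
\label{eq_inverse}
(S(x)|_\fk)^{-1}=1-(\ad x)\,(S(x)|_\fp)^{-1}\mu(\ad x).
\end{equation}
Consider the functions
\[
f(\lambda)=\frac{\lambda\cosh\lambda-\sinh\lambda}{\sinh^2\lambda},\qquad
h(\lambda)=\frac{\sinh\lambda\cosh\lambda-\lambda}{\sinh^2\lambda},\qquad
r_t(\lambda)=\frac{\sinh t\lambda}{\sinh\lambda}.
\]
Each is an entire function times a negative power of $\sinh\lambda/\lambda$, so each can be
evaluated at $\ad x$ for $x\in\Omega$. The functions $f$ and $h$ are odd and $r_t$ is even. A
direct computation gives
\begin{equation}
\label{eq_scalar}
e^\lambda-\frac{\lambda}{\sinh\lambda}=f(\lambda)+e^\lambda h(\lambda),\qquad
e^{t\lambda}=r_{1-t}(\lambda)+e^\lambda r_t(\lambda).
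\end{equation}

Let $\cW$ be the open set of $(x,y)\in\Omega^2$ such that $e^xe^{ty}\ast\in\Exp\Omega$ for all
$t\in[0,1]$. For $(x,y)\in\cW$, define $Z_t\in\Omega$ and $k_t\in K$ by
\[
e^xe^{ty}=e^{Z_t}k_t,
\]
and set $Z=Z(x,y)=Z_1$. Note that $Z_0=x$. Define elements of $\fk$ by
\begin{gather}
\beta_t=h(\ad(k_t^{-1}\cdot Z_t))\,y,\qquad c_0=\int_0^1f(\ad Z_t)(k_t\cdot y)\,dt,\notag\\
c_1=\int_0^1r_{1-t}(\ad y)\beta_t\,dt,\qquad c_2=\int_0^1r_t(\ad y)\beta_t\,dt.
\label{eq_c}
\end{gather}
These are analytic $K$--equivariant functions on $\cW$. The next lemma says that the sum of the
infinitesimal transvections along the sides of a triangle lies in the sum of the isotropy
algebras of its vertices.

\begin{lem}
\label{lem_triangle}
On $\cW$, one has $\ x+\Ad_{e^x}y-Z=c_0+\Ad_{e^x}c_1+\Ad_{e^xe^y}c_2$.
\end{lem}

\pf Differentiating $\Exp Z_t=e^xe^{ty}\ast$ and using (\ref{eq_dexp}), we get
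\begin{equation}
\label{eq_zdot}
\dot Z_t=S(Z_t)^{-1}(k_t\cdot y).
\end{equation}
Also $\Ad_{e^x}y=\Ad_{e^xe^{ty}}y=e^{\ad Z_t}(k_t\cdot y)$. The first identity in
(\ref{eq_scalar}) thus gives
\[
\Ad_{e^x}y-\dot Z_t=f(\ad Z_t)(k_t\cdot y)+e^{\ad Z_t}h(\ad Z_t)(k_t\cdot y).
\]
The last term equals $\Ad_{e^{Z_t}k_t}\beta_t=\Ad_{e^x}e^{t\ad y}\beta_t$. By the second identity
in (\ref{eq_scalar}), this is
$\Ad_{e^x}r_{1-t}(\ad y)\beta_t+\Ad_{e^xe^y}r_t(\ad y)\beta_t$. Now integrate over $[0,1]$.
\qed

Set $u=c_0$ and $v=c_0+c_1$.

\begin{lem}
\label{lem_euler}
On $\cW$, one has $\ dZ_{(x,y)}\big(x-[u,x],\ y-[v,y]\big)=Z(x,y)$.
\end{lem}

\pf Consider the curve
$g(\epsilon)=e^{-\epsilon u}e^{(1+\epsilon)x}e^{\epsilon u}\,
e^{-\epsilon v}e^{(1+\epsilon)y}e^{\epsilon v}$. The left side of the claimed identity is the
derivative of $\Log(g(\epsilon)\ast)$ at $\epsilon=0$. By Lemma \ref{lem_triangle},
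\[
\dot g(0)g(0)^{-1}=x-u+\Ad_{e^x}(y+u-v)+\Ad_{e^xe^y}v=Z+\Ad_{g(0)}(c_2+v).
\]
The last term lies in the isotropy algebra of $g(0)\ast=\Exp Z$. Hence $g(\epsilon)\ast$ has the
same initial velocity as $e^{\epsilon Z}\Exp Z=\Exp((1+\epsilon)Z)$.
\qed

Let $\tW=\{(s,x,y):(sx,sy)\in\cW\}$. This open set contains $\{0\}\times\fp^2$. Since $Z$, $u$,
and $v$ vanish at the origin, the functions
\[
Z^s=s^{-1}Z(sx,sy),\qquad u^s=s^{-1}u(sx,sy),\qquad v^s=s^{-1}v(sx,sy)
\]
are analytic on $\tW$, and $Z^0=x+y$. The {\it scaling equation} is the differential equation on
$\tW$
\begin{equation}
\label{eq_flow}
\frac{dx}{ds}=-[u^s(x,y),\,x],\qquad\frac{dy}{ds}=-[v^s(x,y),\,y].
\end{equation}

\begin{prop}
\label{prop_flow}
Let $(x_s,y_s)$ solve {\rm (\ref{eq_flow})} on an interval containing $s_0$. Then $Z^s(x_s,y_s)$
is constant. Moreover, $x_s=a_s\cdot x_{s_0}$ and $y_s=b_s\cdot y_{s_0}$, where $a_s,b_s\in K$
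depend analytically and equivariantly on the initial value.
\end{prop}

\pf For $s\ne0$, the velocity of $(\xi,\eta)=(sx_s,sy_s)$ is
$s^{-1}(\xi-[u(\xi,\eta),\xi],\ \eta-[v(\xi,\eta),\eta])$. By Lemma \ref{lem_euler},
$\frac d{ds}Z(\xi,\eta)=s^{-1}Z(\xi,\eta)$, so $Z^s(x_s,y_s)$ is constant. For the second
statement, solve $\dot a_sa_s^{-1}=-u^s(x_s,y_s)$ and $\dot b_sb_s^{-1}=-v^s(x_s,y_s)$ in $K$,
with $a_{s_0}=b_{s_0}=e$.
\qed

\begin{rem}
\label{rem_lie}
{\rm Let $\dim G<\infty$. Near the origin, $Z=\frac12\log(e^xe^{2y}e^x)$ and $\log k_t$ are given
by the Campbell--Hausdorff formula. By (\ref{eq_c}), the Taylor series of $Z$, $u$, and $v$ at the
origin are therefore Lie series in $x,y$ that do not depend on $\fg$. Analytic continuation gives
two consequences, valid on any connected subset of $\tW$ that contains the origin.

1) A homomorphism of Lie algebras with involution intertwines $Z^s$, $u^s$, and $v^s$, provided
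that it maps this subset into the set $\tW$ of the target.

2) Write $F_s=(u^s,v^s)$. If $\fj$ is a $\sigma$--stable ideal and
$\varepsilon\in(\fp\cap\fj)^2$, then $dF_s(\varepsilon)\in\fj^2$ and
$d^2F_s(\varepsilon,\varepsilon)\in[\fj,\fj]^2$. Here a square denotes the Cartesian square. The
reason is that a Lie monomial with two entries from $\fj$ lies in $[\fj,\fj]$.}
\end{rem}

\section{The proofs of Theorems \ref{thm_main} and \ref{thm_graph}}
\label{sec_proof}

The first task is to show that (\ref{eq_flow}) can be solved from $s=0$ to $s=1$ and back.

In case (C), let $\Omega=\{\|x\|<R\}$, and define
\[
D^s=\{(x,y)\in\Omega^2:\ (s,x,y)\in\tW,\ \ \|x\|+\|y\|+\|Z^s(x,y)\|<2R\}.
\]
A point on one side of a triangle is at most half the perimeter away from the opposite vertex:
\begin{equation}
\label{eq_half}
2\,d(\ast,e^xe^{ty}\ast)\le\|x\|+\|y\|+d(\ast,e^xe^y\ast),\qquad t\in[0,1].
\end{equation}
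It follows that $D^0=D$ and $D^1=D'$ for $l=2$.

\begin{lem}
\label{lem_norm}
In case {\rm (C)}, a solution of {\rm (\ref{eq_flow})} that starts in $D^{s_0}$, with
$s_0\in[0,1]$, exists on $[0,1]$ and lies in $D^s$ at time $s$.
\end{lem}

\pf By Proposition \ref{prop_flow}, the numbers $\|x_s\|$, $\|y_s\|$, and $\|Z^s(x_s,y_s)\|$ are
constant. Choose $\rho<R$ larger than the first two of them and larger than half the sum of all
three. For $s\in[0,1]$ in the interval of existence, (\ref{eq_half}) gives
\begin{equation}
\label{eq_rho}
d(\ast,e^{sx_s}e^{tsy_s}\ast)\le\rho,\qquad t\in[0,1].
\end{equation}
Evaluate (\ref{eq_c}) at $(sx_s,sy_s)$. The functions $f$, $h$, and $r_t$ are then applied only to
operators $\ad z$ with $z\in\fp$ and $\|z\|\le\rho$. By admissibility and (\ref{eq_inverse}), the
resulting operators are bounded in terms of $\rho$. Since $k_t$ is an isometry of $\fp$, we get
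$\|c_i(sx_s,sy_s)\|\le Ms\|y_s\|$ with $M$ independent of $s$. Thus $u^s$ and $v^s$ are bounded
along the solution, which is therefore Lipschitz. It has a limit at any endpoint in $[0,1]$ of its
interval of existence. The limit satisfies (\ref{eq_rho}), so it lies in $\tW$, and the solution
continues.
\qed

In case (A), let $\Omega=C=\fp$.

In case (B), we may replace $G$ by the simply connected group with Lie algebra $\fk+(C-C)$, and
$K$ by the connected subgroup with Lie algebra $\fk$. Indeed, (\ref{eq_thompson}) is preserved by
the natural homomorphism to $G$. Equivariance under the original $K$ will follow because $\Ad K$
acts by automorphisms on the new data, from which $\Phi$ is constructed without choices. So we
assume that $G$ is simply connected and that $C$ has interior points. Let
\[
\Omega=\{x\in\fp:\ |{\rm Im}\,\lambda|<\pi/2\text{ for every eigenvalue $\lambda$ of }\ad x\}.
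\]
By (\ref{eq_dexp}), $\Exp$ is a local diffeomorphism on $\Omega$. It is also injective there. If
$\Exp x=\Exp x'$, then applying $g\mapsto g\sigma(g)^{-1}$ gives $e^{2x}=e^{2x'}$. Taking
principal logarithms in the adjoint representation shows that $x-x'$ is central. So
$e^{2(x-x')}=e$, and $x=x'$ because $G$ is simply connected.

We use the following theorem of Lawson \cite{La}: {\it for $G$ simply connected and $C$ as in
{\rm (B)}, the set $\exp(C)K$ is a subsemigroup of $G$, and $\Exp$ maps $C$ homeomorphically onto
a closed subset of $X$.} Thus in both (A) and (B) we have $[0,1]\times C^2\subset\tW$, and $Z^s$
maps $C^2$ into $C$ for $s\in[0,1]$.

\begin{lem}
\label{lem_finite}
In cases {\rm (A)} and {\rm (B)}, a solution of {\rm (\ref{eq_flow})} that starts in $C^2$ at a
time $s_0\in[0,1]$ exists on $[0,1]$ and stays in $C^2$.
\end{lem}

\pf Let $w_s=(x_s,y_s)$ be a solution on an interval $J\subset[0,1]$. It stays in $C^2$ by
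Proposition \ref{prop_flow}. With componentwise brackets, it satisfies
$\dot w_s=-[F_s(w_s),w_s]$. It is enough to show that $F_s(w_s)$ is bounded on $J$. For then $w_s$
is bounded and Lipschitz, has limits in $C^2$ at the ends of $J$, and continues. Let
$\fr=\fr_0\supset\fr_1\supset\cdots\supset\fr_n=0$ be the derived series of the radical of $\fg$.
These ideals are $\sigma$--stable. We show by induction that $F_s(w_s)$ is bounded modulo $\fr_j$.

{\it The case $j=0$.} Let $\bar\fg=\fg/\fr$, with Killing form $B$, and let $\bar C\subset\bar\fp$
be the closure of the image of $C$. We claim that the elements of $\bar C$ have real spectrum. In
case (B) this follows by continuity. In case (A), choose a Cartan involution $\theta$ of $\bar\fg$
that commutes with $\sigma$. If $\theta$ fixed some $\bar x\ne0$ in $\bar\fp$, then for a lift
$x\in\fp$ the operator $\ad x$ would have an eigenvalue $i\tau$ with $\tau$ real and non-zero.
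Then $S(\pi x/\tau)$ would not be invertible, contrary to $\Omega=\fp$. So $\theta=-1$ on
$\bar\fp$, and the claim follows. Thus (B) applies to $(\bar\fg,\bar C)$. By Remark
\ref{rem_lie}, 1), it suffices to show that the image $\bar w_s$ of $w_s$ is bounded.

Let $E=\bar C\cap(-\bar C)$, a $\bar\fk$--invariant subspace. We have $B(x,x)\ge0$ on $\bar C$. If
$\eta\in E$ and $B(\eta,\eta)=0$, then $B(x+t\eta,x+t\eta)\ge0$ for all $x\in\bar C$ and
$t\in\R$. This forces $B(x,\eta)=0$ for all $x\in\bar C$, so $\eta=0$. Hence $B$ is positive
definite on $E$, and $\bar\fp=E\oplus E^\perp$. Since
$B([E,E^\perp],\bar\fk)=B(E,[E^\perp,\bar\fk])=0$, we have $[E,E^\perp]=0$, and so $E+[E,E]$ is an
ideal of $\bar\fg$. The quotient by this ideal is semi-simple, and the image of $\bar C$ in it is
identified with the pointed cone $\bar C\cap E^\perp$.

The $E$--components of $\bar w_s$ have constant $B$--norm. By Remark \ref{rem_lie}, 1), the
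$E^\perp$--components lie on a level set of $Z^s$ for the quotient, so they are bounded by
Proposition \ref{prop_compact} in the Appendix.

{\it The step from $j$ to $j+1$.} Write $F_s(w_s)=F'_s+F''_s$, where $F''_s\in(\fk\cap\fr_j)^2$
and $F'_s$ lies in a fixed complement in $\fk^2$. By induction, $F'_s$ is bounded. Let $w'_s$
solve the linear equation $\dot w'_s=-[F'_s,w'_s]$ with $w'_{s_0}=w_{s_0}$. Then $w'_s$ stays in a
compact subset of $C^2$, and $\varepsilon_s:=w_s-w'_s$ lies in $(\fp\cap\fr_j)^2$. Apply Remark
\ref{rem_lie}, 2) along the segment from $w'_s$ to $w_s$, which lies in $C^2$. Modulo
$\fr_{j+1}$, we get
\[
F''_s\equiv F_s(w'_s)-F'_s+(dF_s)_{w'_s}(\varepsilon_s),\qquad
\dot\varepsilon_s\equiv-[F'_s,\varepsilon_s]-[F''_s,w'_s].
\]
By the same remark, $dF_s$ descends to the quotient by $\fr_{j+1}$. In that quotient we therefore
have $|F''_s|\le M(1+|\varepsilon_s|)$ and $|\dot\varepsilon_s|\le M(1+|\varepsilon_s|)$ for some
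constant $M$. By Gronwall's inequality, $\varepsilon_s$ and $F''_s$ are bounded modulo
$\fr_{j+1}$.
\qed

\noindent{\bf Proof of Theorem \ref{thm_main}.} Write $D_l,D'_l,\Phi_l$ to show the dependence on
$l$. Let $\Phi_1$ be the identity. Let $\Phi_2$ be the flow of (\ref{eq_flow}) from $s=0$ to
$s=1$. By Lemmas \ref{lem_norm} and \ref{lem_finite}, it is an analytic bijection $D_2\to D'_2$,
and its inverse is the backward flow. By Proposition \ref{prop_flow},
\begin{equation}
\label{eq_phi2}
\Phi_2(x,y)=(a\cdot x,\,b\cdot y),\qquad Z(a\cdot x,\,b\cdot y)=x+y,
\end{equation}
with $a=a(x,y)$ and $b=b(x,y)$ analytic and equivariant. So $\Phi_2$ is a Thompson map.

For $l\ge3$ and $x\in D_l$, let $y=x_2+\cdots+x_l$. Then $(x_1,y)\in D_2$ and
$(x_2,\dots,x_l)\in D_{l-1}$, by convexity in case (B) and by the triangle inequality in case
(C). With $a,b$ evaluated at $(x_1,y)$, define
\[
\Phi_l(x)=\big(a\cdot x_1,\ \ b\cdot\Phi_{l-1}(x_2,\dots,x_l)\big).
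\]
Then $e^{x'_1}\cdots e^{x'_l}\ast=e^{a\cdot x_1}\Exp(b\cdot y)=\Exp(x_1+y)$, and
$\Phi_l(x)\in D'_l$.

Conversely, let $x'\in D'_l$. Then $y'=\Log(e^{x'_2}\cdots e^{x'_l}\ast)$ is defined, and we have
$(x'_1,y')\in D'_2$ and $(x'_2,\dots,x'_l)\in D'_{l-1}$. This follows from Lawson's theorem in
case (B) and from the triangle inequality in case (C). The formulas
\[
(x_1,y)=\Phi_2^{-1}(x'_1,y'),\qquad
(x_2,\dots,x_l)=\Phi_{l-1}^{-1}\big(b(x_1,y)^{-1}\cdot(x'_2,\dots,x'_l)\big)
\]
give $x_2+\cdots+x_l=y$, since $\Exp$ is injective on $\Omega$. They define an analytic inverse
of $\Phi_l$.
\qed

\noindent{\bf Proof of Theorem \ref{thm_graph}.} 1) We may add edges until $\Gamma$ is maximal
without a tetrahedral minor. For $l\ge2$, such a graph is obtained from triangles by repeatedly
pasting along edges (\cite{Di}, Proposition 7.3.1). By induction on the pastings, its vertices can
be listed starting with the two ends of any given edge, so that each later vertex has exactly two
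earlier neighbors and these two are adjacent. Fix such a list starting with $0,l$.

We construct $L^{-1}$ one vertex at a time. Along with the points $p_i$, we construct for each
oriented edge $(i,j)$ an analytic function $g_{ij}$ of the $\xi$'s listed so far. It takes values
in $G$, is equivariant for conjugation by $K$, and satisfies
\begin{equation}
\label{eq_frame}
p_i=g_{ij}\ast,\qquad p_j=g_{ij}\Exp(\xi_j-\xi_i).
\end{equation}
This gives $\delta(p_i,p_j)=K\cdot(\xi_j-\xi_i)$. One orientation of each edge suffices, since we
can take $g_{ji}=g_{ij}e^{\xi_j-\xi_i}$.

Start with $p_l=\Exp\xi_l$ and $g_{0l}=e$. Let $m$ be the next vertex, with earlier neighbors
$i,j$. Put $x=\xi_m-\xi_i$ and $y=\xi_j-\xi_m$. With $a,b$ as in (\ref{eq_phi2}), set
\[
p_m=g_{ij}\Exp(a\cdot x),\qquad g_{im}=g_{ij}\,a,\qquad g_{mj}=g_{ij}\,e^{a\cdot x}\,b.
\]
Then (\ref{eq_frame}) is clear for $(i,m)$. It holds for $(m,j)$ because
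$g_{mj}\Exp y=g_{ij}\Exp(x+y)=p_j$.

The extended map is again an analytic diffeomorphism. To invert it, first recover the earlier
$\xi$'s. Then set $x'=\Log(g_{ij}^{-1}p_m)$ and $y'=\Log(e^{-x'}\Exp(\xi_j-\xi_i))$, and put
$\xi_m=\xi_i+x$, where $(x,y)=\Phi_2^{-1}(x',y')$.

Finally, a homomorphism as in the statement commutes with $\Exp$ and $\Log$. It therefore
intertwines (\ref{eq_c}), (\ref{eq_flow}), and every step above.

2) The space $X$ contains a totally geodesic hyperbolic plane. In this plane take a segment
$q_1q_2$ of length $2r>0$, its midpoint $q_3$, and a point $q_4$ at distance $r$ from $q_3$ on the
perpendicular bisector. Then $d(q_1,q_4)=d(q_2,q_4)>\sqrt2\,r$. Place all the vertices of the
$i$-th subgraph of the minor at $q_i$, place the remaining vertices anywhere, and translate so
that $p_0=\ast$.

A configuration in $\fp$ with the same edge lengths is constant on each of the four subgraphs. It
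thus yields points $\eta_1,\dots,\eta_4$ of a Euclidean space with
$|\eta_i-\eta_j|=d(q_i,q_j)$. Then $\eta_3$ is the midpoint of $\eta_1\eta_2$, and the
parallelogram law gives $|\eta_4-\eta_1|^2+|\eta_4-\eta_2|^2=4r^2$. This is a contradiction.
\qed

\section{Appendix: compactness for pointed cones}
\label{sec_app}

The following statement is a form of the global hyperbolicity of non-compactly causal symmetric
spaces, for which see \cite{HO}. We include a proof because we need it for arbitrary pointed cones
and uniformly in $s$. The first step adapts the idea behind Lawson's theorem.

\begin{prop}
\label{prop_compact}
Let $G$ be semi-simple and simply connected. Let $C$ be as in {\rm (B)}, with interior points and
with $C\cap(-C)=\{0\}$. Then for every $z\in C$, the set
\[
\{(s,x,y)\in[0,1]\times C^2:\ Z^s(x,y)=z\}
\]
is bounded.
\end{prop}

\pf {\it Step 1. If $x,y\in C$ and $Z(x,y)=z$, then both $K\cdot x$ and $K\cdot y$ meet the
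compact set $C\cap(z-C)$.} By (\ref{eq_zdot}), we have $\dot Z_t=k_t\cdot y+[\kappa_t,Z_t]$, where
$\kappa_t=\mu(\ad Z_t)\dot Z_t\in\fk$. Solve $m_t^{-1}\dot m_t=-\kappa_t$ in $K$ with $m_1=e$.
Then
\[
\tfrac d{dt}(m_t\cdot Z_t)=m_tk_t\cdot y\in C,
\]
so $z-m_0\cdot x\in C$. Applying $g\mapsto\sigma(g)^{-1}$ to $e^xe^y=e^zk_1$ gives
$Z(y,x)=k_1^{-1}\cdot z$, and the claim for $y$ follows.

{\it Step 2. The set $I_z=\{x\in C:\ e^{-x}e^z\in\exp(C)K\}$ is compact.} By Lawson's theorem it
is closed and star-shaped about $0$, and $I_z\subset I_{Z(z,c)}$ for all $c\in C$. Suppose that it
is unbounded. Then it contains a ray $\R_+w$ with $w\ne0$, and so does $I_{z'}$ for all $z'$ in a
non-empty open subset of $C$.

Fix such a $z'$. For $t\ge0$, define $y_t\in C$ by $\Exp y_t=e^{-tw}\Exp z'$, so that
$Z(tw,y_t)=z'$. By Step 1, the eigenvalues of $t\ad w$ and of $\ad y_t$ are bounded for $t\ge0$.
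Hence $\ad w$ is nilpotent. The coefficients of the characteristic polynomial of
\[
e^{2\ad y_t}=e^{-t\ad w}\,e^{2\ad z'}\,e^{-t\ad w}
\]
are then bounded polynomials in $t$, so they are constant. Since $\ad y_t$ has real spectrum, it
follows that $B(y_t,y_t)$ is constant, where $B$ is the Killing form. By (\ref{eq_dexp}),
$\dot y_0=-S(z')^{-1}\cosh(\ad z')\,w$. As $\ad z'$ is skew for $B$ and annihilates $z'$, we
obtain
\[
0=B(z',\dot y_0)=-B(z',w).
\]
This holds for an open set of $z'$, so $w=0$, a contradiction.

{\it Step 3.} Since $C$ is pointed, there is $\gamma>0$ with $|x+y|\ge\gamma(|x|+|y|)$ for all
$x,y\in C$. This settles the points with $s=0$. Let $(s_n,x_n,y_n)$ be a sequence in the set, with
$s_n>0$. We show that it has a bounded subsequence.

We have $s_nx_n\in I_{s_nz}\subset I_z$. So we may assume that $s_n\to s$ and $s_nx_n\to x$. Then
$\Exp(s_ny_n)=e^{-s_nx_n}\Exp(s_nz)$ converges, and Lawson's theorem gives $s_ny_n\to y$ for some
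$y\in C$. If $s>0$, we are done. If $s=0$, then $Z(x,y)=0$, so $x=y=0$ by Step 1. Taylor's formula
at the origin now gives
\[
z=s_n^{-1}Z(s_nx_n,s_ny_n)=x_n+y_n+o(|x_n|+|y_n|).
\]
By the choice of $\gamma$, the sequence $|x_n|+|y_n|$ is bounded.
\qed

\end{document}
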